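\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\cdet}{\operatorname{cdet}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\proof}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Quantum separation of variables in the spin Calogero model.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We separate the variables in the quantum elliptic spin Calogero model, for any
number of particles and any coadjoint orbit. The classical counterpart of the
construction expresses the symplectic form through the poles of the eigenvector
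on the spectral curve.
\end{abstract}

\section{Introduction}

In~\cite{BT} O.~Babelon and M.~Talon proved that the symplectic form of the
elliptic spin Calogero model is $\sum dk_i\wedge dz_i$, where the points
$(z_i,k_i)$ are the poles of the eigenvector of the Lax matrix. They assumed
that the spin matrix has rank $l$ and $l$ distinct non zero eigenvalues, and
they suggested that the formula should have a quantum version. The classical
statement is now understood for large classes of Lax matrices and Hitchin
systems~\cite{KP,Hur,KNS,GNR,DDX}. Its quantization has lagged behind. For
elliptic Calogero models, to our knowledge, the separation has been carried out
for two particles with spin~\cite{EFR} and for three scalar
particles~\cite{Skl}, and a kernel has been proposed for four~\cite{Man}. Results
in any rank concern the trigonometric scalar model~\cite{KMS} or spin chains, see
e.g.~\cite{MN}. It is also known that Baxter equations always define commuting
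operators~\cite{ER,BT2}, but this does not identify them with the Hamiltonians
of a given model.

We show here that the quantum model separates for any number $N$ of particles,
any orbit and all values of the couplings. The skew field of observables is
isomorphic to that of the separated variables, and each of these variables obeys
the same differential equation of order $N$. The separating operator is a product
of $N-1$ Fourier transformations. Such a chain was introduced by
Laumon~\cite{Lau} in the geometric Langlands correspondence, and
Frenkel~\cite{Fr} suggested that a parabolic version of it should separate the
variables in higher rank. We construct this version and prove the Baxter
equations for it. The result is an exact algebraic identity. We do not treat
integration contours or Hilbert spaces.

\section{The model.}

\subsection{Definition.}

The particles have positions $x_1,\dots,x_N$ on an elliptic curve $E$ with origin
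$o$. We write $x_{ij}=x_i-x_j$ and $\partial_i=\partial/\partial x_i$. The spin is
specified by positive integers $n_1,\dots,n_r$ of sum $N$, with $r\geq2$, and by
complex numbers $\lambda_a$ such that $\sum n_a\lambda_a=0$. Let $\cF$ be the
variety of flags $0=F_0\subset F_1\subset\dots\subset F_r=\C^N$ of type
$(n_1,\dots,n_r)$, that is with $\dim F_a/F_{a-1}=n_a$. We set:
$$g=\dim\cF+1,\qquad {\cal L}_\lambda=\bigotimes_a\det(F_a/F_{a-1})^{\lambda_a}$$
Complex powers of line bundles exist locally, and the differential operators
acting on them are globally defined. The action of $GL(N)$ on ${\cal L}_\lambda$
gives first order operators $f_{ij}$, with
$[f_{ij},f_{kl}]=\delta_{jk}f_{il}-\delta_{il}f_{kj}$. The wave functions
$\psi(x,F)$ are invariant under the diagonal torus $T$, so that $f_{ii}\psi=0$.
The Hamiltonian is:
\begin{equation}
H=\frac12\sum_i\partial_i^2-\frac12\sum_{i\neq j}\wp(x_{ij})f_{ij}f_{ji}
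\label{hami}
\end{equation}

In the classical model $\partial_i$ becomes $p_i$, commutators become Poisson
brackets, and $f$ is a matrix whose transpose preserves $F$ and acts as
$\lambda_a$ on $F_a/F_{a-1}$. The pairs $(F,f)$ form a twisted cotangent bundle of
$\cF$, which is birational to a coadjoint orbit. Every non zero orbit of $sl(N)$
is obtained in this way, by taking for the $n_a$ the column lengths of its Jordan
diagrams, in any order. After subtraction of a scalar, the orbits of~\cite{BT}
are of type $(1,\dots,1,N-l)$. Up to signs and normalizations we use the same Lax
matrix and spectral curve:
$$L_{ij}(z)=-p_i\delta_{ij}+(1-\delta_{ij})f_{ij}\Phi(x_{ij},z),\qquad
\Phi(x,z)=\frac{\sigma(z-x)}{\sigma(z)\sigma(x)}e^{\zeta(z)x}$$
$$\det(L(z)-k)=0$$

We treat two cases together. In each of them the configuration space $X$ is only
needed up to birational equivalence, and $n=\dim X$ will be the number of
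separated variables.
\begin{itemize}
\item[(I)] We have $n_1=1$. We take $X=(E^N\times\cF/T)/\mathfrak S_N$, so that
$n=g$.
\item[(II)] The type is neither $(1,N-1)$ nor $(N-1,1)$. We fix the total momentum
to zero and restrict the wave functions to $x_1=0$. Then
$X=(E^{N-1}\times\cF/T)/\mathfrak S_{N-1}$ and $n=g-1$.
\end{itemize}
Case (I) contains the orbits of~\cite{BT} and the scalar model. Case (II) contains
all orbits other than those of the scalar model. In both cases $n\geq N$.

The classical phase space is the twisted cotangent bundle of $X$. Its symplectic
form $\omega$ is the reduction of $\sum dp_i\wedge dx_i$ plus the Kirillov form.
The quantum observables form the skew field $\D(X)$ of fractions of the ring of
twisted differential operators on $X$ with rational coefficients. We use the same
notation for other varieties. When a finite group $G$ acts faithfully on
$\tilde X$ with quotient $X$, one has
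$\D(\tilde X)=\C(\tilde X)\otimes_{\C(X)}\D(X)$, hence $\D(\tilde X)^G=\D(X)$.

\subsection{The quantum spectral curve.}

Let $t$ be the uniformizing coordinate on $E$, and write
$\zeta(t+\varpi)=\zeta(t)+\eta$ for a period $\varpi$. Let $L_i$ be the line bundle
whose sections satisfy $v(t+\varpi)=e^{\eta x_i}v(t)$. A generic bundle of rank $N$
and degree $0$ is of the form $V_x=\bigoplus L_i$. So $(x,F)$ describes a bundle $V$
with a flag in its fiber $V_o$. Writing $\Det V=\det H^0(V)\otimes\det H^1(V)^{-1}$,
we regard wave functions as local sections $\Psi$ of:
$$\cN=(\Det V)^{N}\otimes(\Det(\det V))^{-1}\otimes{\cal L}_\lambda$$

Let $e=(e_1,\dots,e_N)$ be a frame of $V$ on a disc $U$. Let $h(t)$ be a rational
matrix with $h(\infty)=1$, such that $h^{\pm1}$ is regular outside $U$ and at $o$.
We modify $V$ inside $U$ by taking $eh$ as the new frame. The change of $\Det V$ is
local, so it can be computed with the trivial bundle on $\mathbb P^1$. There $h$
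itself is an isomorphism between the old and the new bundle, so this change is
canonically trivial. The same holds for $\det V$, and $h$ therefore acts on
sections of $\cN$ over the space of framed bundles. We call $J_{ij}(w)$ the
derivative along $h=1+\varepsilon E_{ij}/(t-w)$.

It is standard~\cite{BD,FBZ} that these operators and the changes of frame generate
the affine algebra at the critical level. With $A[a]=A\,(t-w)^a$ we have
$J_{ij}(w)=E_{ij}[-1]$ and:
$$[A[a],B[b]]=[A,B][a+b]-a\,\delta_{a+b,0}\,(N\tr AB-\tr A\,\tr B)$$
A section $\Psi$ which does not depend on the frame is a vacuum vector. Following
Talalaev~\cite{Tal}, consider the column determinant of $M=\partial_w+J(w)$:
\begin{equation}
\cdet M=\sum_{\pi}{\rm sgn}(\pi)\,M_{\pi(1)1}\cdots M_{\pi(N)N}
=\sum_{m=0}^N S_m(w)\,\partial_w^{N-m} \label{cdet}
\end{equation}
We use the following results of Chervov and Molev~\cite[Theorem 3.1 and
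Section 4]{CM}. The determinant changes sign when two columns of $M$ are
exchanged. In the vacuum module the $S_m$ are annihilated by all the $A[a]$ with
$a\geq0$, and they commute with one another and with their derivatives in $w$.
Hence $S_m(w)\Psi$ is again independent of the frame. The $S_m(w)$ are thus
commuting differential operators on $\cN$, elliptic in $w$ and regular for
$w\neq o$. The quantum spectral curve is the formal adjoint of~(\ref{cdet}):
\begin{equation}
R(z,\partial_z)=\sum_{m=0}^N(-\partial_z)^{N-m}\circ S_m(z) \label{spec}
\end{equation}
The next lemma, which goes back to~\cite{EK}, relates it to our model.

\begin{lemma}\label{model}
In a suitable rational trivialization of the determinant lines, one has
$S_1=-\sum\partial_i$ and $S_1^2-2S_2(w)=2H+{\rm const}\cdot\wp(w)$. The classical
limit of $R$ is $\det(L(z)-k)$.
\end{lemma}

\proof For $v$ in the vacuum module, let $\langle v\rangle$ be the value of $v\Psi$
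on $(V_x,F)$ with its obvious frame. Put $y=t-w$ and:
$$\varphi(x,y)=\frac{\sigma(y+x)}{\sigma(y)\sigma(x)}
=\frac1y+\zeta(x)+\frac12(\zeta^2-\wp)(x)\,y+\cdots$$
For $i\neq j$ the meromorphic endomorphism $E_{ij}\,\varphi(x_{ij},y)$ of $V_x$ undoes
the modification and moves the flag. It contributes no scalar on the determinant
lines, because such a scalar would be $T$--invariant. Hence:
$$\Big\langle\Big(E_{ij}[-1]+\zeta(x_{ij})E_{ij}[0]+\tfrac12(\zeta^2-\wp)(x_{ij})E_{ij}[1]
+\cdots\Big)v\Big\rangle=\varphi(x_{ij},-w)f_{ij}\langle v\rangle$$
For $i=j$, multiplication by $\sigma(y+\varepsilon)/\sigma(y)$ identifies the modified
bundle with the one in which $x_i$ is replaced by $x_i-\varepsilon$. To first order
it changes the frame by $1+\varepsilon O(y^3)$. The theta section $\theta(L_i)$ of
$(\Det L_i)^{-1}$ is multiplied by the normalized Szeg\H o kernel
$-\varepsilon\varphi(x_i,-\varepsilon)=1-\varepsilon\zeta(x_i)+\cdots$. So the section
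$\theta(L_i)/\sigma(x_i)$ is unchanged, and likewise for $\det V$. In the
trivialization given by these sections we get
$\langle E_{ii}[-1]\rangle=-\partial_i\langle1\rangle$ and
$\langle E_{ii}[-1]^2\rangle=\partial_i^2\langle1\rangle$.

This gives $S_1$. It also shows that the classical limit of $J(w)$ is $L(w)$, up to
conjugation by ${\rm Diag}(e^{\zeta(w)x_i})$. Since $S_1$ does not depend on $w$, we
have $S_1^2-2S_2=\sum J_{ij}J_{ji}$. Taking $v=E_{ji}[-1]$ above, this operator is:
$$\sum_i\partial_i^2+\sum_{i\neq j}\Big[\zeta(x_{ij})(\partial_i-\partial_j)
+\frac N2(\zeta^2-\wp)(x_{ij})+(\wp(w)-\wp(x_{ij}))f_{ij}f_{ji}\Big]$$
Now set $\langle1\rangle=\psi/\Pi$ with $\Pi=\prod_{i<j}\sigma(x_{ij})$. The identity
$(\zeta(a)+\zeta(b)+\zeta(c))^2=\wp(a)+\wp(b)+\wp(c)$ for $a+b+c=0$ gives
$\sum\partial_i^2\Pi=\frac N2\Pi\sum_{i\neq j}(\zeta^2-\wp)(x_{ij})$. So the first two
terms in the bracket disappear. The coefficient of $\wp(w)$ is the Casimir
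operator, which is a scalar. Finally our trivialization differs from
$\theta(V)^{-N}\theta(\det V)$ by the factor
$\prod\sigma(x_i)^N/(\sigma(\sum x_i)\,\Pi)$. This factor is elliptic in each $x_i$,
and symmetric up to a sign which does not affect operators. \qed

In case (II) the $S_m$ preserve the condition $S_1\Psi=0$, so they act on $X$.

\subsection{The behaviour at $z=0$.}

\begin{lemma}\label{count}
There are scalar differential operators $R_0,\dots,R_{n'}$ on $E\setminus o$, with
$n'\leq n$ and with linearly independent principal symbols, and commuting elements
$H_\alpha$ of $\D(X)$, such that:
\begin{equation}
R(z,\partial_z)=R_0(z,\partial_z)+\sum_{\alpha=1}^{n'}R_\alpha(z,\partial_z)H_\alpha
\label{linear}
\end{equation}
\end{lemma}

\proof Take a disc $U$ centered at $o$. The frame turns the flag into a point of
$\cF$, which $h$ moves by $h(0)^{-1}$. Hence $J(w)=A(w)-f/w$, where $A(w)$ is regular
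at $w=0$ and commutes with $f$. With Grassmann variables $\tau_i$, the
determinant~(\ref{cdet}) is the coefficient of $\tau_1\cdots\tau_N$ in
$\prod_j(A_j+B_j)$, where $A_j=\sum_i\tau_iA_{ij}$ and
$B_j=\tau_j\partial_w-\sum_i\tau_if_{ij}/w$. Moving the $A_j$ to the left only produces
their derivatives. So $\cdet M$ is a combination of minors of $\partial_w-f/w$, with
regular coefficients standing on the left.

A minor of size $p$ is $w^{-p}$ times a Capelli minor, which is a polynomial in
$\vartheta=w\partial_w$. The principal Capelli minor is
$\cdet[(\vartheta-p+j)\delta_{ij}-f_{ij}]_{i,j\leq p}$, and its conjugates under $GL(N)$
span all the others. They are all divisible by $b_{N-p}(\vartheta)$, where:
$$b_j(\vartheta)=\prod_{a=1}^r\ \prod_{i=0}^{n_a-j-1}
(\vartheta-\lambda_a-n_1-\dots-n_{a-1}-i)$$
This is a result of Oshima~\cite{Osh}, for which we give a short argument. Drop the
condition $\sum n_a\lambda_a=0$ and take integers $\lambda_1\leq\dots\leq\lambda_r$. The
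sections of ${\cal L}_\lambda$ form the irreducible representation of highest weight
$\Lambda=(\lambda_r^{n_r},\dots,\lambda_1^{n_1})$. On a $gl(p)$--component of highest
weight $\Lambda'$ the principal minor equals $\prod_i(\vartheta-p+i-\Lambda'_i)$. The
branching rule $\Lambda_i\geq\Lambda'_i\geq\Lambda_{i+N-p}$ fixes $\Lambda'_i$ whenever
$i$ and $i+N-p$ lie in the same block, and these factors make up $b_{N-p}$. The
remainder of the division is a differential operator on $\cF$ of bounded order,
polynomial in $\lambda$, which kills all these representations. Hence it vanishes.

Since $b_{j+1}$ divides $b_j$, we obtain:
\begin{equation}
w^N\cdet M=\sum_{j\geq0}w^jP_j(\vartheta),\qquad b_j\ \hbox{divides}\ P_j \label{local}
\end{equation}
Consider the space of scalar operators of order at most $N$, regular on
$E\setminus o$, which satisfy~(\ref{local}). If such an operator has order $N-m$,
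then $P_j=0$ as long as $\deg b_j>N-m$. Its leading coefficient therefore has a pole
of order at most $m-j_m$, where $j_m$ is the least $j$ such that
$\sum_a\min(n_a,j)\geq m$. For $m=0,1$ this coefficient is constant. For $m\geq2$ we
have $m-j_m\geq1$, and it lies in a space of dimension $m-j_m$. Moreover:
$$\sum_{m=2}^N(m-j_m)=\frac{N(N+1)}2-\sum_a\frac{n_a(n_a+1)}2=\dim\cF$$
Expand $\cdet M$ on a basis adapted to the filtration by the order, and take
adjoints. The term $m=0$ gives $R_0$, and the term $m=1$ is absent in case (II).
\qed

\section{Lowering the rank.}

\subsection{Bundles with a section.}

Consider a bundle $V$ of rank $m\geq2$, with a flag in $V_o$ of type
$(\ell_1,\dots,\ell_\rho)$. We now allow the trivial flag $\rho=1$. Let $s$ be a
nowhere vanishing section such that $s(o)\notin F_{\rho-1}$. The $F_a$ with $a<\rho$
embed in the fiber of $Q=V/\cO s$. Let $Q_a$ be the sheaf of sections of $Q(o)$ with
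residue in $F_a$, and put $V^\flat=Q_{\rho-1}$. The inclusions
$$V^\flat(-o)\subset Q\subset Q_1\subset\dots\subset Q_{\rho-1}=V^\flat$$
define a flag in $V^\flat_o$ of type $(\ell_\rho-1,\ell_1,\dots,\ell_{\rho-1})$, the first
entry being omitted if it is zero.

The sections of $V(o)$ with residue in $F_{\rho-1}$ form an extension of $V^\flat$ by
$\cO$. From this extension one recovers $V$ as the preimage of $Q$, and its flag from
the preimages of the $Q_a$. So the triple $(V,F,s)$ is equivalent to the flagged
bundle $V^\flat$ together with a vector:
$$u\in\Ext^1(V^\flat,\cO)=H^0(V^\flat)^*$$
From $V$ to $V^\flat$ the degree increases by $m-\ell_\rho$, and the dimension of the
flag variety decreases by the same amount.

We iterate this operation. In case (II) we start from $V^{(N)}=V$. In case (I) we
start from the sheaf $V^{(N)}$ of sections of $V(o)$ with residue in the line $F_1$.
It has degree $1$ and carries a flag of type $(n_2,\dots,n_r,1)$. We choose a section
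$s_N$ as above, put $V^{(N-1)}=(V^{(N)})^\flat$, choose a section $s_{N-1}$ of the
latter, and so on. The degree $d_m$ of $V^{(m)}$ and the dimension of its flag variety
add up to $n$. Since $d_{N-1}$ is $N$ in case (I) and $N-n_r$ in case (II), we have:
$$2\leq d_{N-1}\leq\dots\leq d_1=n$$
At the last step we take $(V^{(1)},s_1)=(\cO(D),1)$, where $D=z_1+\dots+z_n$ consists
of distinct points different from $o$. Let $X_m$ be the variety of generic triples
$(V^{(m)},F,s_m)$. Thus $X_1$ is birational to $E^n/\mathfrak S_n$.

\begin{lemma}\label{generic}
The variety $X_N$ is birational to $X$. For $m<N$, at a generic point of $X_m$ the
flagged bundle $V^{(m)}$ is generic and $s_m$ is a generic section of it. This flagged
bundle is a direct sum of pieces $V_j$ with $H^1(V_j)=0$ and $\dim H^0(V_j)\geq2$, and
its only automorphisms are the rescalings of the pieces. If its flag is trivial, it
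is generated by its sections.
\end{lemma}

\proof For $m\geq2$ the moduli stack of triples is irreducible, since it is fibered in
spaces of extensions over the irreducible stack of flagged bundles $V^\flat$. At its
generic point $Q$ is a generic bundle of degree $d_m$. If $d_m\geq1$, then $H^1(Q)=0$
and $V^{(m)}$ is a non trivial extension of $Q$ by $\cO$, so that $H^1(V^{(m)})=0$.
Sections then extend to all deformations of $V^{(m)}$, which proves the genericity.

In case (I) the section $s_N$ is unique up to a scalar, hence $X_N$ is birational to
$X$. In case (II) the triples in which $V=V_x$, with $x_1=0$ and distinct $x_i$, form
a non empty open set. On it $s_N$ spans $L_1=\cO$, and we reach the same conclusion.

By Atiyah's classification~\cite{At}, a generic bundle is a sum of non isomorphic
stable bundles of equal slope. A generic non trivial flag is compatible with no
splitting of this sum. In that case there is a single piece, with $d_m\geq2$
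independent sections. If the flag is trivial, then $d_m=n>m$. The stable summands
have slope greater than $1$, and the remaining assertions follow. \qed

We also have to follow the line bundle $\cN$. We have exact sequences
$0\to\cO\to V\to Q\to0$ and $0\to Q\to V^\flat\to F_{\rho-1}\to0$. Together with the
vector $s(o)$ they identify each $\det(F_a/F_{a-1})$ with the determinant of a graded
piece of the flag of $V^\flat$. They also identify $\Det V$ and $\Det(\det V)$ with the
same lines for $V^\flat$, times integer powers of these graded determinants. The
passage from $V$ to $V^{(N)}$ is similar. We define successively:
\begin{equation}
\cN_N=\cN,\qquad \cN_{m-1}=\cN_m\otimes(\Det V^{(m-1)})^{-1} \label{lines}
\end{equation}
Here $\cN_m$ is regarded, through these identifications, as a line attached to the
flagged bundle $V^{(m-1)}$. In $\cN_1$ the line $\Det\cO(D)$ occurs with exponent
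$N-(N-1)-1=0$. What remains is a power of the fiber of $\cO(D)$ at $o$, which we
trivialize by the section $1$. From now on $\D(X_m)$ refers to operators on $\cN_m$.

\subsection{The Fourier transformation.}

By Lemma~\ref{generic}, $X_m$ and $X_{m-1}$ are quotients of two dual vector bundles over
the same base, with fiber coordinates $u\in H^0(V^{(m-1)})^*$ and $v\in H^0(V^{(m-1)})$.
The definition~(\ref{lines}) is made so that the integral
\begin{equation}
(\cW_m\Psi)(V^{(m-1)},v)=\int e^{\nu\langle u,v\rangle}\,\Psi(V^{(m-1)},u)\,du \label{fourier}
\end{equation}
formally takes sections of $\cN_m$ to sections of $\cN_{m-1}$. Here $\nu$ is an
auxiliary parameter. We first describe the effect of $\cW_m$ on operators.

\begin{lemma}\label{radon}
The Fourier transformation induces an isomorphism $\phi_m:\D(X_m)\to\D(X_{m-1})$, which
does not depend on $\nu$. Classically it induces a birational canonical transformation
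between the twisted cotangent bundles, with generating function $\langle u,v\rangle$.
\end{lemma}

\proof Take a finite Galois cover $\tilde B$ of an open part of the variety of generic
flagged bundles $V^{(m-1)}$, over which the pieces $V_j$ form families. Choose bases
of the $H^0(V_j)$ and trivializations of the lines entering $\cN_m$. Then $X_m$ and
$X_{m-1}$ are birationally the quotients by the Galois group of:
$$\tilde X_m=\tilde B\times\prod_j\mathbb P(H^0(V_j)^*),\qquad
\tilde X_{m-1}=\tilde B\times\prod_j\mathbb P(H^0(V_j))$$
Sections of $\cN_m$ are functions which are homogeneous of some degree $\kappa_j$ in
the component $u_j$ of $u$. Sections of $\cN_{m-1}$ are homogeneous of degree
$-\kappa_j-\dim H^0(V_j)$ in $v_j$.

The global twisted differential operators on a projective space are the homogeneous
polynomial differential operators of degree zero, modulo the Euler relation. They are
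generated by the $u_a\partial_{u_b}$. Together with the operators on $\tilde B$ they
generate the skew field $\D(\tilde X_m)$, since
$u_a/u_b=(u_a\partial_{u_c})(u_b\partial_{u_c})^{-1}$. The Fourier transformation fixes
the operators on $\tilde B$, sends $u_a\partial_{u_b}$ to $-\partial_{v_a}v_b$, and
exchanges the Euler relations. So it gives an isomorphism of $\D(\tilde X_m)$ onto
$\D(\tilde X_{m-1})$. By its form~(\ref{fourier}) this isomorphism is independent of
the bases and trivializations. It therefore commutes with the Galois group, and we
obtain $\phi_m$ by taking invariants.

Classically we keep only the part of $\kappa_j$ which is linear in $\lambda$. The map
$v=-p_u$, $p_v=u$ is canonical, with generating function $\langle u,v\rangle$. We reduce
it by the rescalings, on the level $\langle u_j,p_{u_j}\rangle=\kappa_j$. This level is
irreducible because $\dim H^0(V_j)\geq2$. The conditions $u_j\neq0$ and $v_j\neq0$ thus
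both define dense open sets in it, and the reduced map is birational. \qed

\section{The separated variables.}

\subsection{A tower of fiber bundles.}

Let $Z\subset E^n$ be the set of $n$--tuples of distinct points different from $o$. Let
$Y$ be the space of all chains $(V^{(m)},F,s_m)_{1\leq m\leq N}$ such that
$H^1(V^{(m)})=0$ for $m<N$, with an ordering of $D$. It is a smooth variety. One builds
it from $Z$ by taking successively the total spaces of the vector bundles
$\Ext^1(V^{(m-1)},\cO)$, with fiber coordinate $u_m$, and passing to open subsets. A
chain determines $V$, and we have on $Y$ the function:
$$W=\sum_{m=2}^N\langle u_m,s_{m-1}\rangle$$
The identifications~(\ref{lines}) turn a section $\Psi$ of $\cN$ into a volume form
$\Psi\mu$ on the fibers of $Y\to Z$. The product of the $\cW_m$ is:
\begin{equation}
(\cW\Psi)(z_1,\dots,z_n)=\int e^{\nu W}\,\Psi\,\mu \label{kernel}
\end{equation}
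We put $\phi=\phi_2\circ\dots\circ\phi_N$.

Let us also make the section $s=s_N$ explicit. It pairs with the eigenvectors $C$ of
$L(z)$, which are covectors of $V$. In case (II) we have $\langle C,s\rangle=C_1$. In
case (I) we have $\langle C,s\rangle=\sum_i c_i\Phi(-x_i,z)C_i$, where the vector $(c_i)$
spans $F_1$.

\subsection{Description of the model in separated variables.}

We have all the ingredients of our main statement.

\medskip\noindent{\bf Proposition.} {\it In both cases (I) and (II), and for all values
of the $\lambda_a$, the following holds.

\noindent 1) The map $\phi$ is an isomorphism of the skew field of observables $\D(X)$
onto $\D(E^n)^{\mathfrak S_n}$. The quantum spectral curve~(\ref{linear}) contains exactly
$n$ Hamiltonians, and they satisfy the Baxter equations:
\begin{equation}
R_0(z_i,\partial_{z_i})+\sum_{\alpha=1}^nR_\alpha(z_i,\partial_{z_i})\,\phi(H_\alpha)=0,
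\qquad i=1,\dots,n \label{baxter}
\end{equation}
Consequently $\phi(H_\beta)=-\Delta^{-1}\Delta_\beta$, where
$\Delta=\det[R_\alpha(z_i,\partial_{z_i})]_{1\leq i,\alpha\leq n}$ and $\Delta_\beta$ is the
same determinant with $R_\beta$ replaced by $R_0$.

\noindent 2) At a generic point of the classical phase space, the eigenvector normalized
by $\langle C,s\rangle=1$ has its poles with $z\neq o$ at exactly $n$ points $(z_i,k_i)$.
These points define a birational map from the phase space to $(T^*E)^n/\mathfrak S_n$, and:
\begin{equation}
\omega=\sum_{i=1}^ndk_i\wedge dz_i \label{darboux}
\end{equation}}

Before the proof we comment on this statement. For numbers $h_\alpha$ put
$R_h=R_0+\sum h_\alpha R_\alpha$, and let $\Delta^{i\beta}$ be the cofactors of $\Delta$.
Equation~(\ref{baxter}) gives:
\begin{align*}
R_h(z_i,\partial_{z_i})&=\sum_\alpha R_\alpha(z_i,\partial_{z_i})\,(h_\alpha-\phi(H_\alpha))\\
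\Delta\,(h_\beta-\phi(H_\beta))&=\sum_i\Delta^{i\beta}R_h(z_i,\partial_{z_i})
\end{align*}
So, up to the factor $\Delta$, the joint eigenvalue problem is turned into $n$ copies of a
single ordinary differential equation of order $N$. The operators $\Delta^{-1}\Delta_\beta$
are those introduced in~\cite{ER,BT2}. What is new is that they are the images of the
Hamiltonians of the model under an isomorphism of all its observables.

For the orbits of~\cite{BT}, case (I) of~(\ref{darboux}) is the formula of that paper, from
which its action--angle variables follow. Here nothing is assumed about the spectral curve,
and $f$ may have multiple eigenvalues and Jordan blocks. For the scalar model we get $N$
separated variables, whereas~\cite{Skl,KNS,Man} use $N-1$ variables and the center of mass.

\subsection{Proof of the main result.}

Lemmas~\ref{generic} and~\ref{radon} show that $\phi$ is an isomorphism. We
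prove~(\ref{baxter}) by showing that the left hand side, applied to the
integral~(\ref{kernel}), produces the integral of a total derivative.

\medskip\noindent{\it Meaning of the integrals.}
We use the formal stationary phase expansion, in powers of $1/\nu$, at a non degenerate
critical point. This expansion is independent of the coordinates, vanishes on total
derivatives, commutes with differentiation in parameters, and can be computed iteratively.
The $\lambda_a$ are kept fixed, so the relevant classical maps are those with $\lambda=0$.

Let $\Sigma$ be a holomorphic germ on $X$, with generic $2$--jet, such that the graph of
$d\Sigma$ is Zariski dense in $T^*X$. In local algebraic coordinates $y_i$ one can take
$\sum e^{y_i}$ plus a generic polynomial of degree two. Consider the products of
$e^{\nu\Sigma}$ by Laurent series in $1/\nu$ whose coefficients are meromorphic germs of
sections of $\cN$. A non zero differential operator acts bijectively on them, since its
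leading term is the multiplication by its symbol evaluated on $d\Sigma$. They therefore
form a vector space over $\D(X)$.

By genericity the successive images of the graph of $d\Sigma$ are again graphs, and they
are Zariski dense. So each integral~(\ref{fourier}) has a non degenerate critical point and
maps such a vector space to the next one. The relation $\cW_mP=\phi_m(P)\cW_m$ holds for the
generators used in Lemma~\ref{radon}, hence on the whole skew field. Thus:
\begin{equation}
\cW(P\Psi)=\phi(P)\,\cW\Psi,\qquad P\in\D(X) \label{intertwine}
\end{equation}
We fix $\Psi$ equal to $e^{\nu\Sigma}$ times a non vanishing holomorphic section. In case (II)
we extend it off $x_1=0$ by translation invariance. Then $\cW\Psi$ is a non zero vector over
the skew field $\D(E^n)$, so it is enough to check~(\ref{baxter}) on this vector.

\medskip\noindent{\it A local identity.}
Let $V'$ be a flagged bundle with a frame $e$ on a disc which does not contain $o$. For $w$
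in this disc and $a\in\C^{N-1}$, let $V(w,a)\supset V'$ be the bundle with frame:
$$e_1,\ \dots,\ e_{N-1},\ \ \hat e=\frac{e_N+\sum_{j<N}a_je_j}{t-w}$$
We use $\hat e$ as a basis of $V(w,a)/V'$, and $e_1\wedge\dots\wedge e_{N-1}\wedge\hat e$ as a
basis of $\det V(w,a)/\det V'$. This identifies the line $\cN$ of $V(w,a)$ with that of $V'$.

Varying $a_j$ modifies the frame by $1+\varepsilon E_{jN}/(t-w)$, and varying $w$ modifies it
by $1+\varepsilon E_{NN}/(t-w)$. Our identification of the lines is the one which defines the
currents. Indeed, in the computation on $\mathbb P^1$ the sections of $V'$ have the basis
$e_1,\dots,e_{N-1}$, and those of $V(w,a)$ have the additional basis vector $\hat e$. Hence,
for a section $\Theta$ of $\cN$ which depends on $w$ and on a framed bundle:
\begin{equation}
\begin{aligned}
(M_{jN}\Theta)(w,V(w,a))&=\frac{\partial}{\partial a_j}\,\Theta(w,V(w,a)),\qquad j<N\\
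(M_{NN}\Theta)(w,V(w,a))&=\frac{d}{dw}\,\Theta(w,V(w,a))
\end{aligned}\label{column}
\end{equation}
Now move the last column of $\cdet M$ to the first place and expand along it. Apply the
result to $\chi(w)\Psi$, where $\chi$ is an arbitrary function. By~(\ref{column}), the sum
$\sum_m\chi^{(N-m)}(w)\,(S_m(w)\Psi)(V(w,a))$ is a total derivative in $w$ plus total
derivatives in the $a_j$, of expressions linear in $\chi$ and its derivatives. The variational
derivative with respect to $\chi$ removes the first term and leaves:
\begin{equation}
\sum_{m=0}^N\Big(-\frac d{dw}\Big)^{N-m}\big[(S_m(w)\Psi)(V(w,a))\big]
=\sum_{j<N}\frac{\partial G_j}{\partial a_j} \label{hecke}
\end{equation}
Each $G_j$ is a finite combination of derivatives of $\Psi$. This is a local form of the
differential equation for Hecke operators of~\cite{EFK}.

\medskip\noindent{\it Coordinates at the critical point.}
For a chain in $Y$, the maps $V^{(m)}\to Q\subset V^{(m-1)}$ compose to maps
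$V^{(m)}\to\cO(D)$, which are onto away from $o$. Let $V'^{(m)}$ be the preimage of
$\cO(D-z_1)$. It contains $s_m$, so these bundles form a chain $y'$ with divisor $D-z_1$.
We claim that at the critical point of~(\ref{kernel}):
\begin{equation}
H^1(V'^{(m)})=0,\qquad m<N \label{good}
\end{equation}
This means that some section of $V^{(m)}$ has an image in $\cO(D)$ with a true pole at $z_1$.
At the critical point $V^{(m)}$ is generic, so for a trivial flag the claim follows from
Lemma~\ref{generic}.

Suppose that the flag of $V^{(m)}$ is not trivial. Let $\beta$ be a section, let $\beta_j$ be
its image in $V^{(j)}$, and assume that $\beta_1$ has no pole. Since $\beta_{m-1}$ lies in $Q$,
its value at $o$ lies in a step of the flag of dimension $\ell_\rho-1<m-1$. By the definition of
$V^\flat$, the $\beta_j$ with $j<m-1$ then vanish at $o$. On the other hand $s_j(o)$ lies in no
proper step of the flag. As $\beta_1$ is a multiple of $s_1$, it must be zero. Then $\beta_2$
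is a multiple of $s_2$, and continuing in this way we find $\beta\in\C s_m$. But
$\dim H^0(V^{(m)})\geq2$, so some section has a pole at one of the $z_i$. The critical point is
a rational function on the irreducible variety $T^*Z$, equivariant under permutations.
Generically, therefore, each $z_i$ occurs as a pole. This proves~(\ref{good}).

By~(\ref{good}), $y'$ is a point of the smooth variety $Y'$ which is built like $Y$ from
divisors of degree $n-1$. Near $z_1$ choose a frame $e$ of $V'=V'^{(N)}$, holomorphic in $y'$,
such that $e_i$ lifts $s_{N+1-i}$. We call such a frame adapted. The bundles $V(w,a)$, with their
quotients by the first vectors of the frame, define chains with divisor $w+z_2+\dots+z_n$.

Again by~(\ref{good}), we have for $m<N$ the exact sequences:
$$0\to\C\to\Ext^1(V^{(m)},\cO)\to\Ext^1(V'^{(m)},\cO)\to0$$
The kernel is spanned by the linear form which takes the component along $\hat e$, at $w$, of a
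section of $V^{(m)}$. The parameter $a_{N-m}$ does not change $V^{(m)}$, and it translates
$u_{m+1}$ by this linear form, up to a sign. By induction on $m$, $(y',w,a)$ are local
coordinates on $Y$, and $du_{m+1}=\pm\,du'_{m+1}\wedge da_{N-m}$. In the last equality
$\Det V^{(m)}$ is identified with $\Det V'^{(m)}$ by means of $\hat e$.

The identifications~(\ref{lines}) come from the sections $s_m$ and from modifications at $o$.
They are the same for the two chains, and they respect $\hat e$. Moreover $s_m$ is a section of
$V'^{(m)}$, so $\langle u_{m+1},s_m\rangle=\langle u'_{m+1},s_m\rangle$. Hence:
\begin{equation}
\mu=\pm\,\mu'(y')\wedge da_1\wedge\dots\wedge da_{N-1},\qquad W=W(y') \label{product}
\end{equation}

\medskip\noindent{\it The Baxter equations.}
Put $H_0=1$ and $w=z_1$. Using successively~(\ref{intertwine}), (\ref{linear}),
(\ref{product}) and~(\ref{hecke}) we get:
\begin{align*}
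\sum_{\alpha=0}^{n'}R_\alpha(z_1,\partial_{z_1})\,\phi(H_\alpha)\,\cW\Psi
&=\sum_m(-\partial_{z_1})^{N-m}\int e^{\nu W}\,(S_m(z_1)\Psi)\,\mu\\
&=\pm\int e^{\nu W(y')}\sum_j\frac{\partial G_j}{\partial a_j}\ \mu'\wedge da=0
\end{align*}
This is~(\ref{baxter}) for $i=1$, with $n'$ terms. The other equations follow by symmetry.

Operators in different equations commute, so we may use cofactors as in~\cite{BT2}. Suppose
that $n'<n$. Then the first $n'+1$ equations force the determinant of
$[R_\alpha(z_i,\partial_{z_i})]$, with $0\leq\alpha\leq n'$, to vanish. But its symbol is non
zero, because the symbols of the $R_\alpha$ are linearly independent. Hence $n'=n$. For the same
reason $\Delta\neq0$. Multiplying~(\ref{baxter}) on the left by $\Delta^{i\beta}$ and summing
over $i$ gives $\Delta\,\phi(H_\beta)=-\Delta_\beta$. This proves the first statement.

\medskip\noindent{\it The classical statement.}
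We now take the classical maps of Lemma~\ref{radon} with the given $\lambda$. Their product is a
birational canonical map to $(T^*E)^n/\mathfrak S_n$. So~(\ref{darboux}) holds for the
coordinates $(z_i,k_i)$ of the image, and it remains to identify these points.

A generic point $\xi$ of the phase space determines a chain in $Y$. The identifications at $o$
trivialize ${\cal L}_\lambda$ on $Y$, so that $\xi$ pulls back to an ordinary covector. Adding the
generating functions, we have at this point of $Y$:
\begin{equation}
\xi+dW=\sum_ik_i\,dz_i \label{critical}
\end{equation}
In any frame, $L_{ij}(w)$ is the value of $\xi$ on the modification $E_{ij}/(t-w)$.

Take first $w\notin D$, $w\neq o$, with an adapted frame. For $i<j$ the modification is tangent
to $Y$ and fixes $D$. It changes $W$ at the rate $\pm1$ if $j=i+1$, and leaves it fixed otherwise.
So~(\ref{critical}) gives $L_{i,i+1}=\pm1$, and $L_{ij}=0$ for $j>i+1$. In this frame
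$\langle C,s\rangle=C_1$. If $C_1=0$, the successive rows of $LC=kC$ give $C_2=\dots=C_N=0$. There
is thus no pole above $w$.

At $w=z_1$ we use the frame $e_1,\dots,e_{N-1},\hat e$. The first $N-2$ rows keep their form, so
$C_1=0$ forces $C$ to be proportional to $(0,\dots,0,1)$. Evaluate~(\ref{critical}) on the vectors
$\partial/\partial a_j$ and $\partial/\partial w$, along which $W$ is constant. We obtain
$L_{jN}(z_1)=0$ for $j<N$, and $L_{NN}(z_1)=k_1$. So $(0,\dots,0,1)$ is indeed an eigenvector, with
eigenvalue $k_1$, and $(z_1,k_1)$ is the only pole above $z_1$. This completes the proof. \qed

\section{Conclusion.}

The description of the spin Calogero model by points on its spectral curve survives
quantization, for every number of particles and every orbit. The points become Weyl pairs, the
curve becomes Talalaev's differential operator, and the change of variables is a product of
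Fourier transformations. The analytic side remains open. One would like to choose cycles
in~(\ref{kernel}) and to find the scalar product in the separated variables, in order to derive
the spectrum from the Baxter equation.

\begin{thebibliography}{99}

\bibitem{BT} O. Babelon and M. Talon, {\it The symplectic structure of the spin Calogero
model.} Phys. Lett. A {\bf 236} (1997) 462.

\bibitem{KP} I.M. Krichever and D.H. Phong, {\it On the integrable geometry of soliton
equations and $N=2$ supersymmetric gauge theories.} hep-th/9604199.

\bibitem{Hur} J. Hurtubise, {\it Integrable systems and algebraic surfaces.} Duke Math. J.
{\bf 83} (1996).

\bibitem{KNS} V.B. Kuznetsov, F.W. Nijhoff and E.K. Sklyanin, {\it Separation of variables
for the Ruijsenaars system.} Commun. Math. Phys. {\bf 189} (1997) 855--877.

\bibitem{GNR} A. Gorsky, N. Nekrasov and V. Rubtsov, {\it Hilbert schemes, separated
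variables, and D-branes.} hep-th/9901089.

\bibitem{DDX} P. Dimakis, D. Dinh and S. Xu, {\it Lagrangian correspondences for moduli
spaces of Higgs bundles and holomorphic connections.} arXiv:2604.14127.

\bibitem{EFR} B. Enriquez, B. Feigin and V. Rubtsov, {\it Separation of variables for
Gaudin--Calogero systems.} q-alg/9605030.

\bibitem{Skl} E.K. Sklyanin, {\it Separation of variables. New trends.} Progr. Theor. Phys.
Suppl. {\bf 118} (1995) 35--60.

\bibitem{Man} V.V. Mangazeev, {\it Separation of variables for the $A_3$ elliptic
Calogero--Moser system.} nlin/0105005.

\bibitem{KMS} V.B. Kuznetsov, V.V. Mangazeev and E.K. Sklyanin, {\it Q-operator and
factorised separation chain for Jack polynomials.} Indag. Math. {\bf 14} (2003).

\bibitem{MN} J.M. Maillet and G. Niccoli, {\it On quantum separation of variables.}
J. Math. Phys. {\bf 59} (2018) 091417.

\bibitem{ER} B. Enriquez and V. Rubtsov, {\it Commuting families in skew fields and
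quantization of Beauville's fibration.} Duke Math. J. {\bf 119} (2003).

\bibitem{BT2} O. Babelon and M. Talon, {\it Riemann surfaces, separation of variables and
classical and quantum integrability.} hep-th/0209071.

\bibitem{Lau} G. Laumon, {\it Correspondance de Langlands g\'eom\'etrique pour les corps de
fonctions.} Duke Math. J. {\bf 54} (1987).

\bibitem{Fr} E. Frenkel, {\it Affine algebras, Langlands duality and Bethe ansatz.}
q-alg/9506003.

\bibitem{BD} A. Beilinson and V. Drinfeld, {\it Quantization of Hitchin's integrable system
and Hecke eigensheaves.} Preprint.

\bibitem{FBZ} E. Frenkel and D. Ben-Zvi, {\it Vertex algebras and algebraic curves.} Second
edition, Amer. Math. Soc. (2004), Chapter 18.

\bibitem{Tal} D. Talalaev, {\it Quantization of the Gaudin system.} hep-th/0404153.

\bibitem{CM} A.V. Chervov and A.I. Molev, {\it On higher order Sugawara operators.}
arXiv:0808.1947.

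\bibitem{EK} P. Etingof and A. Kirillov Jr., {\it Spherical functions on affine Lie groups.}
Duke Math. J. {\bf 80} (1995).

\bibitem{Osh} T. Oshima, {\it A quantization of conjugacy classes of matrices.} Adv. Math.
{\bf 196} (2005).

\bibitem{At} M.F. Atiyah, {\it Vector bundles over an elliptic curve.} Proc. London Math. Soc.
{\bf 7} (1957) 414--452.

\bibitem{EFK} P. Etingof, E. Frenkel and D. Kazhdan, {\it Hecke operators and analytic
Langlands correspondence for curves over local fields.} arXiv:2103.01509.

\end{thebibliography}
\end{document}
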